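\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\CA}{\mathcal A}
\newcommand{\CP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Nested staircases and the dimension of lasso languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lasso language of an automaton on infinite words consists of the finite words $u\$v$ such that $uv^\omega$ is accepted.
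We find the exact worst-case dimension of a weighted automaton for this language, over any field, for nondeterministic parity automata with $n$ states and an even number of priorities on the transitions.
For B\"uchi automata it is $(n!)^2\,2^{\Theta(n)}$, and it drops to $2^{\Theta(n)}$ in the deterministic case.
This closes the gaps left by the bounds of Angluin, Antonopoulos, Fisman, and George.
We also find the largest possible degree of the zeta function of a sofic shift presented by a graph with $n$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

A regular language $L$ of infinite words is determined by its ultimately periodic elements.
Calbrix, Nivat, and Podelski \cite{CNP} encoded these by the regular language of finite words
$$L_{\$}=\{\,u\$v \mid v \text{ is nonempty and } uv^\omega\in L\,\}\;,$$
which we call the \emph{lasso language} of~$L$.
If $L$ is accepted by an automaton~$\CA$ and $k$ is a field, we write $\dim_k(\CA)$ for the least dimension of a $k$-weighted automaton computing the characteristic function of~$L_{\$}$.
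For $k=\mathbb F_2$, weighted automata are called mod~2 multiplicity automata.
They can be learned with membership and equivalence queries in time polynomial in their dimension \cite{BBBKV}, and this raises the question of how large $\dim_k(\CA)$ can be.

Let $\CA$ be a B\"uchi automaton with $n$ states.
If $\CA$ is strongly unambiguous, the dimension is $O(n^2)$ by~\cite{AAF}.
The deterministic and nondeterministic cases were studied by Angluin, Antonopoulos, Fisman, and George \cite{AAFG}, and a gap remained in both.
The lower bounds have the form $2^{\Omega(n)}$.
The upper bounds come from the transition monoid of~$\CA$, as in \cite{CNP, KPP}, which gives $2^{O(n^2)}$ in general and $2^{O(n\log n)}$ if $\CA$ is deterministic.
Here we close both gaps, and we treat parity automata at the same time.

Define formal power series $\Phi_i$ and numbers $a_i(m,n)$ by
$$\Phi_0=e^{x+y}\;,\qquad \Phi_i=\frac{e^{x+y}}{e^x+e^y-\Phi_{i-1}}\;,\qquad
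\Phi_i=\sum_{m,n\geq0}a_i(m,n)\,\frac{x^m}{m!}\,\frac{y^n}{n!}\;.$$

\begin{theorem}\label{main}
Let $k$ be a field, let $n\geq1$, and let $d\geq2$ be even.
\begin{enumerate}
\item Every nondeterministic parity automaton $\CA$ with $n$ states and priorities in $\{1,\ldots,d\}$ satisfies
$$\dim_k(\CA)\leq a_d(n,n)+2^n-2\;.$$
\item Equality holds in (a) for a suitable automaton, which does not depend on~$k$.
\item $a_d(n,n)\leq 3\,(d+2)^{2n}\,(n!)^2$.
\item There is a B\"uchi automaton $\CA$ on four letters, with $n$ states, all of them accepting, such that $\dim_k(\CA)\geq(n!)^2$.
\end{enumerate}
\end{theorem}

B\"uchi automata are the case $d=2$, where the bound in (a) takes the values $3$, $57$, $2577$ for $n=1,2,3$.
Our priorities are carried by the transitions, and the automaton in (b) has a large alphabet.
For B\"uchi automata with accepting states, or with a fixed alphabet of at least four letters, we do not obtain the exact maximum, but (a), (c), and (d) show that it is $(n!)^2\,2^{\Theta(n)}$.
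Thus neither of the earlier bounds had the right order in the nondeterministic case.
In the deterministic case, the exponential lower bound did.

\begin{theorem}\label{main-det}
Let $k$ be a field and let $d\geq2$ be even.
Every deterministic parity automaton $\CA$ with $n$ states and priorities in $\{1,\ldots,d\}$ satisfies $\dim_k(\CA)\leq dn\,25^n$.
In particular, the worst case for deterministic B\"uchi automata is $2^{\Theta(n)}$.
\end{theorem}

The main step towards Theorem~\ref{main} is the computation of the rank of the matrix which records whether a product of two transition matrices has an accepting cycle.
We show that its row space has a basis indexed by matrices that we call nested staircases (Sections~\ref{S-staircases} and~\ref{S-rows}).
The proof is an induction on the number of priorities, in which each new priority amounts to one inversion in a convolution algebra (Section~\ref{S-convolution}).
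Theorem~\ref{main} is deduced in Section~\ref{S-lasso}, and Theorem~\ref{main-det} is proved in Section~\ref{S-det}.

The simplest case of this rank computation also applies to sofic shifts.
Their zeta functions are rational, by Manning's method \cite{Ma} (see \cite[Section~6.4]{LM}), which uses exterior powers of a deterministic presentation, or by the method of Berstel and Reutenauer \cite{BR2}, which uses characters of the transition monoid.
For a presentation with $n$ vertices, these involve matrices of doubly exponential size, respectively a monoid with up to $2^{n^2}$ elements.
Let $F_n$ be the number of ordered partitions of a set of size~$n$.
The following result is proved in Section~\ref{S-zeta}.

\begin{theorem}\label{main-zeta}
The zeta function of a sofic shift presented by a labelled graph with $n\geq1$ vertices has, in lowest terms, a numerator of degree at most $F_n-1$ and a denominator of degree at most~$F_n$.
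Both bounds are attained simultaneously.
\end{theorem}

\section{Priority matrices, concatenation, and nested staircases}\label{S-staircases}

We begin with the matrices which will index our basis.
For $i\geq0$, let $K_i=\{\bot,1,\ldots,i\}$, with the total order induced by
$$\bot\prec\cdots\prec5\prec3\prec1\prec2\prec4\prec6\prec\cdots\;.$$
We write $\top$ for the greatest element of~$K_i$.
For $i\geq1$, there is an order-preserving injection $j:K_{i-1}\to K_i$.
If $i$ is even, $j$ is the inclusion, and its image omits only $\top=i$.
If $i$ is odd, $j$ sends $\bot$ to~$i$ and fixes the other elements, and its image omits only~$\bot$.

Matrices are indexed by finite sets, possibly empty, and are ordered entrywise.
The \emph{support} of a matrix is the set of positions of its entries different from~$\bot$.
Let $Y=Y_1\sqcup Y_2$ and $X=X_1\sqcup X_2$.
The \emph{concatenation} of $P_1\in K_i^{Y_1\times X_1}$ and $P_2\in K_i^{Y_2\times X_2}$ is the block matrix
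$$P_1*P_2=\begin{pmatrix}P_1&\bot\\ \top&P_2\end{pmatrix}\in K_i^{Y\times X}\;,$$
whose off-diagonal blocks are constant. This operation is associative.
Concatenation with a matrix without columns adds rows equal to~$\bot$ (on the left) or to~$\top$ (on the right).
Concatenation with a matrix without rows adds columns equal to~$\top$ (on the left) or to~$\bot$ (on the right).

\begin{definition}
Let $\CP_0(Y,X)$ consist of the unique element of $K_0^{Y\times X}$.
For $i\geq1$, let $\CP_i(Y,X)$ be the set of all matrices
\begin{equation}\label{decomp}
P=j(P_1)*\cdots*j(P_m)\;,\qquad P_s\in\CP_{i-1}(Y_s,X_s)\;,
\end{equation}
where $m\geq1$, $Y=Y_1\sqcup\cdots\sqcup Y_m$, and $X=X_1\sqcup\cdots\sqcup X_m$.
The elements of $\CP_i(Y,X)$ are the \emph{nested staircases} of depth~$i$.
\end{definition}

Nested staircases of a given depth are closed under concatenation, hence under the addition of a row or a column equal to~$\bot$ or to~$\top$.
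By induction on the depth, they are also closed under the deletion of a row or a column.

\begin{lemma}\label{normal-form}
Let $i\geq1$. Every $P\in\CP_i(Y,X)$ has exactly one decomposition~\eqref{decomp} with the following property.
\begin{enumerate}
\item If $i$ is even, $X_s\neq\emptyset$ for $s<m$ and $Y_s\neq\emptyset$ for $s>1$.
\item If $i$ is odd, $Y_s\neq\emptyset$ for $s<m$ and $X_s\neq\emptyset$ for $s>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $j(\bot)=\bot$. If $X_s=\emptyset$ with $s<m$, then $j(P_s)*j(P_{s+1})$ is the image under~$j$ of the matrix obtained from~$P_{s+1}$ by adding rows equal to~$\bot$.
So these two factors can be merged.
If $Y_s=\emptyset$ with $s>1$, the factors $s-1$ and $s$ can be merged, by adding columns equal to~$\bot$.
Hence a decomposition with $m$ minimal has the required property.
In any decomposition with this property, a row in~$Y_s$ has the value~$\top$ exactly on $X_1\cup\cdots\cup X_{s-1}$.
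For $s=2,\ldots,m$, these sets are nonempty and distinct, and each of them occurs.
So $P$ determines $m$, the sets $X_s$ and~$Y_s$, and the matrices~$P_s$.

(b) Here $j(\top)=\top$, and we merge factors by adding rows or columns equal to~$\top$.
For uniqueness, a row in~$Y_s$ has the value~$\bot$ exactly on $X_{s+1}\cup\cdots\cup X_m$.
For $s=1,\ldots,m-1$, these sets are nonempty and distinct, and each of them occurs.
\end{proof}

\begin{proposition}\label{count}
Let $i\geq0$.
\begin{enumerate}
\item $|\CP_i(Y,X)|=a_i(|X|,|Y|)$.
\item If $i\geq1$, then $a_i(n,n)\leq3\,(i+2)^{2n}(n!)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) This is clear for $i=0$. Suppose that $\Psi=\Phi_{i-1}$ is the exponential generating series of~$\CP_{i-1}$.
The factors with $X_s\neq\emptyset$ are counted by $\Psi-e^y$, those with $Y_s\neq\emptyset$ by $\Psi-e^x$, and those satisfying both conditions by $\Psi-e^x-e^y+1$.
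By Lemma~\ref{normal-form}, whatever the parity of~$i$, the series of~$\CP_i$ is
$$\Psi+\frac{(\Psi-e^x)(\Psi-e^y)}{1-(\Psi-e^x-e^y+1)}=\frac{e^{x+y}}{e^x+e^y-\Psi}=\Phi_i\;.$$

(b) An induction on~$i$ gives
$$\Phi_i(x,x)=e^x\,\frac{i-(i-1)e^x}{i+1-ie^x}\;,$$
which is holomorphic for $|x|<\log(1+\frac1i)$.
At $x=\log(1+\frac1{i+1})$, its value is $2e^x\leq3$.
Since the coefficients of $\Phi_i$ are nonnegative, $a_i(n,n)\,x^{2n}/(n!)^2\leq3$.
Finally $x\geq\frac1{i+2}$.
\end{proof}

The nested staircases of depth~1 are the lonesum matrices, which were counted by Brewbaker \cite{Br}.
The numbers $a_1(m,n)$ are the poly-Bernoulli numbers.

We now pass from matrices to functions with values in a fixed field~$k$.
We write $[\mathsf C]$ for~$1$ if the condition~$\mathsf C$ holds and for~$0$ otherwise.

\begin{notation}\label{notation-U}
\begin{enumerate}
\item For $P\in K_i^{Y\times X}$, let $\ind P$ be the function $B\mapsto[B\preceq P]$ on $K_i^{Y\times X}$.
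\item If $f_s$ is a function on $K_i^{Y_s\times X_s}$ for $s=1,2$, their concatenation is
$$(f_1*f_2)(B)=[\,B=\bot\text{ on }Y_1\times X_2\,]\;f_1(B|_{Y_1\times X_1})\,f_2(B|_{Y_2\times X_2})\;.$$
\item $U_i(Y,X)$ is the span of the functions $\ind P$ with $P\in\CP_i(Y,X)$.
\item For $i\geq1$, $U'_i(Y,X)$ is the span of the functions $\ind{j(P)}$ with $P\in\CP_{i-1}(Y,X)$.
\end{enumerate}
\end{notation}

The functions $\ind P$ are linearly independent, by triangularity, so $U_i(Y,X)$ has dimension $a_i(|X|,|Y|)$.
Since $\ind{P_1}*\ind{P_2}=\ind{P_1*P_2}$, the spaces $U_i$ are closed under concatenation, and they are spanned by the concatenations of elements of the spaces~$U'_i$.
They contain the constant functions, because the matrix with all entries~$\top$ is a nested staircase.

\section{Convolution and strong components}\label{S-convolution}

In this section, we fix a square matrix $M\in K_i^{V\times V}$.
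We view it as a directed graph on~$V$, with an arrow $p\to q$ of priority $M(p,q)$ whenever $M(p,q)\neq\bot$.
A closed walk of positive length is \emph{accepting} if its largest priority (for the usual order of the integers) is even.
For $I\subseteq V$, we set
\begin{align*}
h(M)&=[\,\text{there is no accepting closed walk}\,]\;,\\
g(I,M)&=[\,\text{no accepting closed walk is reachable from }I\,]\;.
\end{align*}
For $S\subseteq V$, we write $M_S$ for the induced subgraph and $h(S)=h(M_S)$.

A \emph{cut} of~$S$ is a decomposition $S=S_1\sqcup S_2$ with no arrow from $S_1$ to~$S_2$.
For two functions $f,f'$ from the set of subsets of~$V$ to~$k$, define
$$(f\star f')(S)=\sum_{(S_1,S_2)\text{ a cut of }S}f(S_1)\,f'(S_2)\;.$$
This is an associative product with unit $\delta(S)=[S=\emptyset]$.
If $f(\emptyset)=1$, then $f$ has the inverse $\sum_{m\geq0}(\delta-f)^{\star m}$, that is,
\begin{equation}\label{inverse}
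f^{-1}(S)=\sum(-1)^m f(S_1)\cdots f(S_m)\;,
\end{equation}
where the sum is over the ordered partitions $(S_1,\ldots,S_m)$ of~$S$ into nonempty sets with no arrow from $S_s$ to~$S_t$ for $s<t$.
Inverses will always refer to~$\star$, while juxtaposition of functions denotes the pointwise product.

Let $\one$ be the constant function~$1$.
Define $\nu(S)=(-1)^c$ if $M_S$ has $c$ strong components and no arrow between distinct components, and $\nu(S)=0$ otherwise.
The product~$\star$ and part~(a) of the next lemma are the version, for a single graph, of a classical inclusion--exclusion in the enumeration of digraphs (see \cite{Ro} and the arrow product of~\cite{PD}).

\begin{lemma}\label{convolution}
Let $I\subseteq V$ and let $\iota(S)=[I\subseteq S]$.
\begin{enumerate}
\item $\one^{-1}=\nu$.
\item $h^{-1}=\nu h$.
\item $g(I,M)=\big((\iota h)\star h^{-1}\star\one\big)(V)$.
\end{enumerate}
\end{lemma}

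\begin{proof}
(a) The cuts $(S_1,S_2)$ of~$S$ with $\nu(S_1)\neq0$ are those for which $S_1$ is a union of sink components of~$M_S$.
If $S\neq\emptyset$, there is at least one sink component, so the signs cancel.
Thus $\nu\star\one=\delta$.

(b) A closed walk cannot cross a cut, so $h(S)=h(S_1)h(S_2)$ for every cut of~$S$.
Therefore $f\mapsto fh$ is a ring homomorphism for~$\star$.
It maps $\one$ to~$h$, hence $\nu$ to~$h^{-1}$.

(c) Let $\rho(S)=1$ if $I\subseteq S$ and every vertex of~$S$ is reachable from~$I$ in~$M_S$, and $\rho(S)=0$ otherwise.
If $I\subseteq S$, there is exactly one cut of~$S$ with $\rho(S_1)=1$, and $S_1$ is then the set of vertices reachable from~$I$ in~$M_S$.
It follows that $\rho\star\one=\iota$ and that $g(I,M)=\big((\rho h)\star\one\big)(V)$.
The first equality gives $\rho=\iota\star\nu$, and the homomorphism in~(b) gives $\rho h=(\iota h)\star h^{-1}$.
\end{proof}

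The value $h^{-1}(S)$ depends only on~$M_S$. We write $h^{-1}(M)$ for $h^{-1}(V)$.

\begin{lemma}\label{top-priority}
Let $i\geq1$ and $M\in K_i^{V\times V}$.
\begin{enumerate}
\item If $i$ is even and $M$ has an arrow of priority~$i$, then $h^{-1}(M)=0$.
\item If $i$ is odd, then $h(M)$ is unchanged by deleting the arrows of priority~$i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\nu(V)\neq0$, every arrow lies on a closed walk. A closed walk through an arrow of priority~$i$ is accepting, so $h(M)=0$. Now apply Lemma~\ref{convolution}(b).

(b) No accepting closed walk uses an arrow of priority~$i$.
\end{proof}

\section{Row spaces}\label{S-rows}

We now specialize to bipartite graphs.
Given $A\in K_i^{X\times Y}$ and $B\in K_i^{Y\times X}$, consider the graph on $V=X\sqcup Y$ whose arrows from $X$ to~$Y$ are given by~$A$ and whose arrows from $Y$ to~$X$ are given by~$B$.
We denote the corresponding values by $h(A,B)$, $h^{-1}(A,B)$, and $g(I,A,B)$.
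When $A$ and $I$ are fixed, these are functions of~$B$, which we call \emph{rows}.
Let $W_i(Y,X)$ be the span of all rows of~$h$ and let $W^-_i(Y,X)$ be the span of all rows of~$h^{-1}$.

The link with Section~\ref{S-staircases} is as follows.
A decomposition $(X_1\sqcup Y_1,\,X_2\sqcup Y_2)$ is a cut if and only if $A=\bot$ on $X_1\times Y_2$ and $B=\bot$ on $Y_1\times X_2$.
Hence, for fixed~$A$, a convolution is a sum of concatenations.
In particular, by~\eqref{inverse}, every row of~$h^{-1}$ is a linear combination of concatenations of rows of~$h$, and every row of~$h$ is a linear combination of concatenations of rows of~$h^{-1}$.

\begin{lemma}\label{W-closed}
Let $i\geq2$ be even and let $A_s\in K_i^{X_s\times Y_s}$ for $s=1,2$. Then
$$h(A_1*A_2,\,\cdot\,)=h(A_1,\,\cdot\,)*h(A_2,\,\cdot\,)\;.$$
In particular, the spaces $W_i$ are closed under concatenation.
\end{lemma}

\begin{proof}
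In $A_1*A_2$, every vertex of~$X_2$ has an arrow of priority~$i$ to every vertex of~$Y_1$, and there is no arrow from $X_1$ to~$Y_2$.
If $B$ has an arrow from $Y_1$ to~$X_2$, we obtain an accepting closed walk of length~2, and both sides vanish at~$B$.
Otherwise $(X_1\sqcup Y_1,\,X_2\sqcup Y_2)$ is a cut, and $h$ is the product of its values on the two parts.
\end{proof}

\begin{theorem}\label{row-space}
Let $X$ and $Y$ be finite sets and let $i\geq0$.
\begin{enumerate}
\item If $i$ is even, then $W_i(Y,X)=U_i(Y,X)$.
\item If $i$ is odd, then $W^-_i(Y,X)=U_i(Y,X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on~$i$, for all $X$ and~$Y$ simultaneously.
For $i=0$, both spaces consist of the constants.

(a) Let $i\geq2$ be even.
By Lemma~\ref{top-priority}(a), a row of~$h^{-1}$ over~$K_i$ is either zero or the extension by zero of a row of~$h^{-1}$ over~$K_{i-1}$, and all these extensions occur.
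The extension by zero of~$\ind P$ is $\ind{j(P)}$.
So the induction hypothesis gives $W^-_i=U'_i$.
The rows of~$h$ are linear combinations of concatenations of elements of~$W^-_i$, hence $W_i\subseteq U_i$.
Conversely, $W_i$ is closed under concatenation by Lemma~\ref{W-closed}.
Therefore it contains the rows of~$h^{-1}$, hence $U'_i$, hence~$U_i$.

(b) Let $i$ be odd. Let $r:K_i\to K_{i-1}$ send $i$ to~$\bot$ and fix the other elements.
Then $r(B)\preceq P$ if and only if $B\preceq j(P)$, and $h(A,B)=h(r(A),r(B))$ by Lemma~\ref{top-priority}(b).
So the induction hypothesis gives $W_i=U'_i$, and it follows that $W^-_i\subseteq U_i$.

It remains to prove that $\ind P\in W^-_i(Y,X)$ for every $P\in\CP_i(Y,X)$.
We argue by induction on $|X|+|Y|$ and, for fixed $X$ and~$Y$, by induction on $|\supp P|$.
If $X=Y=\emptyset$, then $\ind P=1=h^{-1}(\emptyset)$. Otherwise, there are two cases.

\medskip\noindent
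\textbf{Case 1.} \emph{Some row or column of $P$ has all its entries equal to~$\bot$.}
This includes the case when $X$ or $Y$ is empty.
Suppose that the row indexed by~$y$ is of this kind, and use a prime to denote the deletion of~$y$.
Given any $A'$, extend it to a matrix~$A$ with no arrow into~$y$.
Then $\{y\}$ is a strong component, whatever $B$ is, so Lemma~\ref{convolution}(b) gives
$$h^{-1}(A,B)=-[\,B\text{ has no arrow out of }y\,]\;h^{-1}(A',B')\;.$$
By induction, $\ind{P'}$ is a linear combination of the rows $h^{-1}(A',\cdot\,)$.
The same combination of the rows $h^{-1}(A,\cdot\,)$ is $-\ind P$.
For a column indexed by~$x$, the argument is the same, with no arrow of~$A$ out of~$x$.

\medskip\noindent
\textbf{Case 2.} \emph{There is no such row or column.}
Write $P=j(P_1)*\cdots*j(P_m)$ as in Lemma~\ref{normal-form}(b).
If $X_1$ were empty, the rows in~$Y_1$ would be equal to~$\bot$, and if $Y_m$ were empty, so would the columns in~$X_m$.
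Hence all the sets $X_s$ and $Y_s$ are nonempty.
Let $\pi_0$ be the ordered partition $(X_s\sqcup Y_s)_{1\leq s\leq m}$ of~$V$.

For any ordered partition $\pi$ of~$V$, let $|\pi|$ be its number of blocks, let $\pi(v)$ be the index of the block containing~$v$, and set
$$G_\pi=\{(x,y)\mid\pi(y)\leq\pi(x)\}\;,\qquad H_\pi=\{(y,x)\mid\pi(x)\leq\pi(y)\}\;.$$
Note that $\supp P=H_{\pi_0}$.
Choose any matrices $\bar A_s\in K_{i-1}^{X_s\times Y_s}$, and let $\bar A$ be the matrix with these diagonal blocks and with $\bot$ elsewhere.
Then $\supp\bar A\subseteq G_{\pi_0}$. Define
$$t_\pi(B)=[\,\supp B\subseteq H_\pi\,]\prod_{S\in\pi}h\big(\bar A|_S,\,r(B)|_S\big)\;.$$
This is a concatenation, along~$\pi$, of elements of the spaces~$U'_i$.
Since $\bot$ is not a value of~$j$, it is a linear combination of functions $\ind Q$ with $Q\in\CP_i(Y,X)$ and $\supp Q=H_\pi$.

For $G_{\pi_0}\subseteq D\subseteq X\times Y$, let $A_D$ be the unique matrix over~$K_i$ with support~$D$ such that $r(A_D)=\bar A$.
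By~\eqref{inverse},
$$h^{-1}(A_D,\,\cdot\,)=\sum_{\pi\,:\;G_\pi\supseteq D}(-1)^{|\pi|}\,t_\pi\;.$$
M\"obius inversion with respect to~$D$ now shows that
\begin{equation}\label{extracted}
\sum_{\pi\,:\;G_\pi=G_{\pi_0}}(-1)^{|\pi|}\,t_\pi\;\in\;W^-_i(Y,X)\;.
\end{equation}

We claim that, if $G_\pi=G_{\pi_0}$ and $\pi\neq\pi_0$, then $H_\pi$ is strictly contained in~$H_{\pi_0}$.
Let $y\in Y_s$ and $x\in X_t$ with $s<t$, and choose $x'\in X_s$ and $y'\in Y_t$.
The pairs $(x',y)$ and $(x,y')$ belong to~$G_{\pi_0}$, whereas $(x',y')$ does not. Hence
$$\pi(y)\leq\pi(x')<\pi(y')\leq\pi(x)\;.$$
This proves that $H_\pi\subseteq H_{\pi_0}$.
If equality holds, then $\pi(x)=\pi(y)$ for all $x\in X_s$ and $y\in Y_s$.
So $\pi$ is constant on each block of~$\pi_0$, and the displayed inequalities give $\pi=\pi_0$. The claim follows.

By the induction on the size of the support, all the terms of~\eqref{extracted} with $\pi\neq\pi_0$ belong to $W^-_i(Y,X)$.
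Therefore so does
$$t_{\pi_0}=h\big(\bar A_1,r(\cdot)\big)*\cdots*h\big(\bar A_m,r(\cdot)\big)\;.$$
The matrices $\bar A_s$ were arbitrary, and the functions $h(\bar A_s,r(\cdot))$ span $U'_i(Y_s,X_s)$, which contains $\ind{j(P_s)}$.
Since concatenation is multilinear, $\ind P\in W^-_i(Y,X)$.
\end{proof}

\begin{corollary}\label{rank-g}
Let $d\geq2$ be even.
The functions $1-g(I,A,\,\cdot\,)$, for $I\subseteq X$ and $A\in K_d^{X\times Y}$, span a space of dimension $a_d(|X|,|Y|)-1$.
\end{corollary}

\begin{proof}
The rows of $h$ and of~$h^{-1}$, as well as the constants, belong to the spaces~$U_d$, which are closed under concatenation.
By Lemma~\ref{convolution}(c), the rows of~$g$ belong to $U_d(Y,X)$.
They span this space by Theorem~\ref{row-space}, because $g(X,A,B)=h(A,B)$.
Thus the functions $1-g(I,A,\,\cdot\,)$, together with the constant~$1$, span $U_d(Y,X)$.
They all vanish at the matrix~$\bot$, while the constant~$1$ does not, so they span a hyperplane.
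Now apply Proposition~\ref{count}(a).
\end{proof}

\section{The dimension of lasso languages}\label{S-lasso}

We first translate parity automata into matrices.
The set $K_d$ is a semiring. Its addition is the maximum for~$\preceq$.
Its multiplication is the usual maximum of integers, with $\bot$ as zero and $1$ as unit.
Distributivity holds because the usual maximum is monotone for~$\preceq$.

A \emph{parity automaton} $\CA$ consists of a finite alphabet~$\Sigma$, a set $Q$ of $n$ states, a set of initial states, and a matrix $M(a)\in K_d^{Q\times Q}$ for each $a\in\Sigma$.
The entry $M(a)(p,q)$ is the priority of the transition from $p$ to~$q$ on the letter~$a$, or $\bot$ if there is none.
(Among parallel transitions, only the greatest for~$\preceq$ matters.)
An infinite word is accepted if it labels a path from an initial state on which the largest priority occurring infinitely often is even.
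A B\"uchi automaton with accepting states is a special case: the transitions entering an accepting state get priority~2, and the others get priority~1.

We extend $M$ to a monoid homomorphism on~$\Sigma^*$, and we write $I_u$ for the set of states reached from the initial states by the word~$u$.

\begin{lemma}\label{lasso}
Let $L$ be the language accepted by~$\CA$ and let $u,v,w\in\Sigma^*$.
Then $u\$vw\in L_{\$}$ if and only if $g(I_u,M(v),M(w))=0$, where $X$ and $Y$ are two copies of~$Q$.
\end{lemma}

\begin{proof}
If $vw$ is empty, the word is not in~$L_{\$}$, and $g=1$ because all priorities are equal to~1.
Suppose that $vw$ is nonempty.
An accepting closed walk reachable from~$I_u$ gives an accepting path labelled $u(vw)^\omega$, by repetition.
Conversely, take an accepting path with this label.
It visits some state infinitely often at the beginning of a factor~$vw$.
Between two suitable such visits, its largest priority is even.
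The corresponding closed walk in the bipartite graph is reachable from~$I_u$, and each of its arrows has a priority at least as large, for~$\preceq$, as the largest priority on the corresponding piece of the path.
By monotonicity, and since the even priorities form an upper set for~$\preceq$, this closed walk is accepting.
\end{proof}

By the theorem of Carlyle--Paz and Fliess (see \cite[Chapter~2]{BR1}), $\dim_k(\CA)$ is the rank over~$k$ of the Hankel matrix $\big([zz'\in L_{\$}]\big)_{z,z'}$.
Every word of~$L_{\$}$ contains exactly one symbol~$\$$, so this rank is the sum of the ranks of two blocks.
The \emph{first block} has rows $u$ and columns $u'\$v$.
The \emph{second block} has rows $u\$v$ and columns~$w$.

\begin{proof}[Proof of Theorem~\ref{main}]
(a) A row of the first block depends only on~$I_u$, and it vanishes if $I_u$ is empty.
So this block has rank at most $2^n-1$.
By Lemma~\ref{lasso} and Corollary~\ref{rank-g}, the second block has rank at most $a_d(n,n)-1$.

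(b) We use the full automaton, in the sense of Yan \cite{Ya}: all states are initial, $\Sigma=K_d^{Q\times Q}$, and $M$ is the identity on~$\Sigma$.
Every triple $(I,A,B)$ occurs in the second block, which therefore has rank $a_d(n,n)-1$.
For $I\subseteq Q$, let $e_I$ be the letter with a loop of priority~2 at each element of~$I$ and no other arrow.
The entry of the first block in row~$e_I$ and column $e_J\$e_Q$ is
$$[\,I\cap J\neq\emptyset\,]=\sum_{\emptyset\neq Z\subseteq Q}[Z\subseteq I]\,(-1)^{|Z|+1}\,[Z\subseteq J]\;.$$
For nonempty $I$ and~$J$, this is a product of two unitriangular matrices and a diagonal matrix with entries~$\pm1$.
So the first block has rank $2^n-1$.

(c) This is Proposition~\ref{count}(b).

(d) Let $Q=\{1,\ldots,n\}$, with all states initial and accepting.
Two letters act as generators of the symmetric group, the third has an arrow $p\to q$ whenever $p\geq q$, and the fourth has one whenever $p>q$.
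For any permutations $\sigma$ and~$\tau$, there are words whose matrices $A_{\sigma\tau}$ and $B_{\sigma\tau}$ have supports
$$\{(p,q)\mid\sigma(p)\geq\tau(q)\}\qquad\text{and}\qquad\{(q,p)\mid\tau(q)>\sigma(p)\}\;.$$
The graph of $(A_{\sigma\tau},B_{\sigma\tau})$ has no closed walk, because $\sigma$ decreases strictly every two steps.
The supports of the matrices $A_{\sigma\tau}$ have the same size, and they are distinct, since the sizes of their rows and columns determine $\sigma$ and~$\tau$.
So if $(\sigma,\tau)\neq(\sigma',\tau')$, some $(p,q)$ lies in the support of~$A_{\sigma\tau}$ but not in that of~$A_{\sigma'\tau'}$.
Then $(q,p)$ lies in the support of~$B_{\sigma'\tau'}$, and we obtain an accepting closed walk of length~2.
Thus the second block has a square submatrix of size $(n!)^2$ with zeros on the diagonal and ones elsewhere.
Its rank is at least $(n!)^2-1$, and the first block is nonzero.
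\end{proof}

\section{Deterministic automata}\label{S-det}

Throughout this section, $\CA$ is deterministic.
This means that there is one initial state and that each row of each matrix~$M(a)$, hence of each~$M(v)$, has at most one entry different from~$\bot$.
Reachability can then be expressed by a determinant.
Single-exponential rank bounds for undirected connectivity problems were obtained in \cite{RS, BCKN}, and the use of the matrix-tree theorem for this purpose comes from~\cite{BCKN}.

We need Tutte's form of that theorem \cite{Tu}.
In a directed graph without loops or parallel arrows, the number of spanning trees directed away from a vertex~$q$ is $\det\Lambda$, where $\Lambda$ is indexed by the vertices other than~$q$, the entry $\Lambda(p,p)$ is the in-degree of~$p$, and $\Lambda(p',p)=-[\,p'\to p\,]$ for $p'\neq p$.

\begin{proof}[Proof of Theorem~\ref{main-det}]
The first block has at most $n$ distinct nonzero rows.
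For the second block, fix $q\in X$ and consider the rows with $I_u=\{q\}$.
In the graph of $(A,B)=(M(v),M(w))$, every vertex has at most one outgoing arrow.

Let $q\in S\subseteq X\sqcup Y$, and let $\tau_S$ be the number of spanning trees, directed away from~$q$, of the subgraph induced on~$S$.
Such a tree must be a path.
So $\tau_S=1$ if $S$ is the set of the first $|S|$ vertices of the maximal walk starting at~$q$, and $\tau_S=0$ otherwise.
For $\emptyset\neq C\subseteq S$, let $\alpha_{C,S}=1$ if no arrow leaves~$S$, the arrows starting in~$C$ define a permutation of~$C$, and the largest of their priorities is even.
Let $\alpha_{C,S}=0$ otherwise.
If $\alpha_{C,S}\,\tau_S\neq0$, then $S$ is the set of all vertices reachable from~$q$, and $C$ is its unique cycle. Therefore
$$1-g(\{q\},A,B)=\sum_{C,S}\alpha_{C,S}\,\tau_S\;.$$

We bound the rank of each factor, viewed as a matrix with rows~$A$ and columns~$B$.
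The first two conditions defining $\alpha_{C,S}$ amount to a condition on~$A$ together with a condition on~$B$.
If $m_A$ and $m_B$ are the largest priorities of the arrows starting in $C\cap X$ and in $C\cap Y$, then
$$[\,\max(m_A,m_B)\text{ is even}\,]=\sum_{p=1}^d(-1)^p\,[m_A\leq p]\,[m_B\leq p]\;.$$
So $\alpha_{C,S}$ has rank at most~$d$.
In Tutte's determinant for~$\tau_S$, the columns indexed by~$Y$ depend only on~$A$, and those indexed by~$X$ depend only on~$B$.
By Laplace expansion along the former, $\tau_S$ has rank at most $2^{|S|-1}$.
Rank is submultiplicative for entrywise products. Summing over $q$, $S$, and~$C$, we obtain
$$\dim_k(\CA)\leq n+n\sum_{S\ni q}2^{|S|}\,d\,2^{|S|-1}=n+2dn\,5^{2n-1}\leq dn\,25^n\;.$$

An exponential lower bound is known for $k=\mathbb F_2$ by~\cite{AAFG}. Here is an example which works over every field.
Take the $2m$ states $(s,b)$ with $s\in\mathbb Z/m\mathbb Z$ and $b\in\{0,1\}$, all accepting, with initial state $(0,0)$.
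For each $z\in\{0,1\}^{\mathbb Z/m\mathbb Z}$, take a letter $c_z$ with transitions $(s,0)\to(s,z_s)$ and a letter $c'_z$ with transitions $(s,z_s)\to(s+1,0)$.
Then $(c_zc'_{z'})^\omega$ is accepted if and only if $z=z'$, so the second block contains an identity matrix of size~$2^m$.
\end{proof}

\section{Zeta functions of sofic shifts}\label{S-zeta}

In this last section, $k=\mathbb Q$ and $V$ is a set of size $n\geq1$.
We identify a Boolean matrix $R$ on~$V$ with a matrix with entries in $\{\bot,2\}$, so that $h(R)=1$ if and only if $R$ has no cycle.
It acts on the subsets of~$V$ by $RZ=\{p\mid p\to q\text{ for some }q\in Z\}$.

For $0\leq\ell\leq n$, let $S_\ell$ be the vector space whose basis is the set of chains $Z_1\supsetneq\cdots\supsetneq Z_\ell$ of nonempty subsets of~$V$.
Let $\theta_\ell(R)$ map such a chain to $(RZ_1,\ldots,RZ_\ell)$ if this is again such a chain, and to zero otherwise.
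This is a representation of the monoid of Boolean matrices.
It is the evaluation at~$V$ of the correspondence functor that Bouc and Th\'evenaz \cite{BT} attach to a totally ordered lattice, and they proved that these functors are simple.
The form of this fact that we need, part~(b) below, follows directly from Lemma~\ref{W-closed}.

\begin{lemma}\label{trace}
With the notation above, the following hold.
\begin{enumerate}
\item $h(R)=\sum_{\ell=0}^n(-1)^\ell\tr\theta_\ell(R)$.
\item The elements $(\theta_\ell(R))_{\ell}$ span $\prod_{\ell=0}^n\End(S_\ell)$ as $R$ varies.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The trace of $\theta_\ell(R)$ counts the chains of $\ell$ nonempty subsets fixed by~$R$.
A nonempty fixed subset exists if and only if $R$ has a cycle.
In that case there is a largest one, since fixed subsets are closed under unions.
Adding or removing it is a sign-reversing involution on chains, so the sum is~$0$.
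Otherwise only the empty chain contributes, and the sum is~$1$.

(b) Let $\mathcal R$ be the span of these elements.
By~(a), the matrix $\big(h(RR')\big)_{R,R'}$ has rank at most $\dim\mathcal R$.
Let $P\in\CP_1(V,V)$, and let $P'$ be obtained from~$P$ by replacing each entry~$1$ by~$2$.
Then $P'$ is a concatenation, over~$K_2$, of matrices without rows or without columns.
By Lemma~\ref{W-closed}, $\ind{P'}=h(A,\,\cdot\,)$ for a matrix~$A$ with entries in $\{\bot,2\}$.
The functions $\ind{P'}$ remain linearly independent on Boolean matrices, so the rank is at least $a_1(n,n)$.
On the other hand, the exponential generating series of $\dim S_\ell$ is $e^x(e^x-1)^\ell$, and
$$\Phi_1=\sum_{\ell\geq0}e^x(e^x-1)^\ell\,e^y(e^y-1)^\ell\;.$$
Hence $a_1(n,n)=\sum_\ell(\dim S_\ell)^2$, and $\mathcal R$ is the whole product.
\end{proof}

A labelled graph on~$V$ is a family of Boolean matrices $R(a)$, indexed by a finite alphabet.
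It presents the sofic shift consisting of the labels of its bi-infinite paths.
The zeta function of this shift is $\zeta(t)=\exp\big(\sum_{m\geq1}p_m\,t^m/m\big)$, where $p_m$ is the number of points fixed by the $m$-th power of the shift map.

\begin{proof}[Proof of Theorem~\ref{main-zeta}]
The number $p_m$ counts the words $v$ of length~$m$ such that $R(v)$ has a cycle.
Set $N_\ell=\sum_a\theta_\ell(R(a))$.
By Lemma~\ref{trace}(a), $p_m=\sum_{\ell\geq1}(-1)^{\ell+1}\tr(N_\ell^m)$, and therefore
$$\zeta(t)=\prod_{\ell=1}^n\det(1-tN_\ell)^{(-1)^\ell}\;.$$
The chains containing~$V$ correspond to the ordered partitions of~$V$.
Adding or removing~$V$ is an involution which changes the parity of the length.
So there are $F_n$ chains of odd length and $F_n-1$ nonempty chains of even length.
This gives the two bounds.

Now let the alphabet contain $m_R$ letters with matrix~$R$, for each Boolean matrix~$R$.
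By Lemma~\ref{trace}(b), the linear map $(m_R)_R\mapsto(N_\ell)_\ell$ is surjective over~$\mathbb Q$.
Hence the condition that the eigenvalues of $N_1\oplus\cdots\oplus N_n$ are distinct and nonzero defines a nonempty Zariski open set of families~$(m_R)_R$.
This set contains a family of positive integers.
For such a family, each determinant has degree $\dim S_\ell$ and no cancellation occurs, so both bounds are attained.
\end{proof}

\end{document}
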